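\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\twr}{twr}

\title{Tight paths versus cliques by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $r_k(P_s,n)$ be the least $N$ for which every red-blue coloring of the $k$-subsets of $\{1,\ldots,N\}$ has a red increasing tight path on $s$ vertices or a blue clique on $n$ vertices. Mubayi and Suk bounded this number, and its multicolor version, from both sides by diagonal Ramsey numbers of uniformity $k-1$. We give a simpler proof of their theorem, in which the induction and case analysis behind the lower bound are replaced by one application of the pigeonhole principle. The same argument has two further consequences.
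\begin{itemize}
\item It strengthens the lower bound when paths are forbidden in more than one color.
\item Together with a short counting argument, it determines $r_3(P_4,n)$ up to a factor of $n$ in terms of graph Ramsey numbers.
\end{itemize}
\end{abstract}

\section{Introduction}

Write $[N]=\{1,\ldots,N\}$, and let $\binom{S}{k}$ be the family of $k$-element subsets of $S$. Given a coloring of $\binom{[N]}{k}$, a \emph{clique of color $c$} is a set all of whose $k$-subsets have color $c$; a set with fewer than $k$ elements is a clique of every color. The Ramsey number $r_k(n_1,\ldots,n_q)$ is the least $N$ such that every $q$-coloring of $\binom{[N]}{k}$ has, for some $c$, a clique of color $c$ and size $n_c$. When every $n_c$ equals $n$, we denote it by $r_k(n;q)$.

\subsection{Diagonal and off-diagonal Ramsey numbers.}

Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. For fixed $k\ge3$ and $q$, Erd\H os and Rado \cite{ER} proved that $r_k(n;q)\le \twr_k(O(n))$. In the other direction, results of Erd\H os, Hajnal, and Rado \cite{EH72,EHR} for two and four colors, and of Conlon, Fox, and Sudakov \cite{CFS} for three colors, give
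$$r_k(n;2)\ge \twr_{k-1}(\Omega(n^2)),\qquad r_k(n;3)\ge \twr_k(\Omega(\log^2 n)),\qquad r_k(n;4)\ge \twr_k(\Omega(n)).$$

For the off-diagonal problem, Erd\H os and Hajnal \cite{EH72} conjectured that $r_k(s,n)\ge\twr_{k-1}(\Omega(n))$ whenever $s>k\ge4$ are fixed. Mubayi and Suk \cite{MS}, and independently Conlon, Fox, and Sudakov (see \cite{MS}), proved this for $s\ge k+3$. Recently, Du, Hu, Liu, and Wang used stepping-up constructions to settle the case $s=k+2$ \cite{DHLW6} and to find the tower height for $s=k+1$ \cite{DHLW5} (see also \cite{FLLN}). The approach of Mubayi and Suk is different, and it avoids a much sparser red configuration than a clique.

\subsection{Tight paths versus cliques.}

A $k$-uniform \emph{tight path} $P_s$ has vertices $v_1<\cdots<v_s$, and its edges are the $s-k+1$ sets of $k$ consecutive vertices in this list. Let $r_k(P_{s_1},\ldots,P_{s_t},n)$ be the least $N$ such that every coloring of $\binom{[N]}{k}$ with colors $1,\ldots,t+1$ has a $P_{s_i}$ of color $i$ for some $i\le t$, or an $n$-vertex clique of color $t+1$. Ramsey problems for such paths originate with Erd\H os and Szekeres \cite{ES35}; see \cite{FPSS,MoSh} for paths in higher uniformity, and \cite{GJS,MS23} for long paths versus a fixed clique. Our purpose is to give a simple proof of the main result of \cite{MS}.

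\begin{theorem}[Mubayi--Suk {\cite[Theorem 1.4]{MS}}]\label{main}
If $k\ge2$, $s_1,\ldots,s_t\ge k+1$, and $q=\prod_{i=1}^t(s_i-k+1)$, then
$$r_{k-1}(\lfloor n/q\rfloor;q)\ \le\ r_k(P_{s_1},\ldots,P_{s_t},n)\ \le\ r_{k-1}(n;q).$$
\end{theorem}

A clique on $s$ vertices contains $P_s$. So the cases $t=1$ and $q=4,3,2$, combined with the diagonal bounds above, recover the off-diagonal estimates of \cite{MS}.

\begin{corollary}
Fix $k\ge4$. The numbers $r_k(k+3,n)$, $r_k(k+2,n)$, and $r_k(k+1,n)$ are at least $\twr_{k-1}(\Omega(n))$, $\twr_{k-1}(\Omega(\log^2n))$, and $\twr_{k-2}(\Omega(n^2))$, respectively.
\end{corollary}

The substance of Theorem~\ref{main} is the lower bound. There, a coloring $\phi$ of $(k-1)$-sets is turned into a coloring of $k$-sets, and one must extract a large $\phi$-monochromatic set from a clique of color $t+1$. In \cite[Claim 2.1]{MS} this is done by induction on the number of colors present: one singles out the lexicographically least color, cuts the clique at a point depending on the number of colors, and treats two cases. The theorem is discussed again in the surveys \cite{B,MSsurvey}, but we are not aware of a different proof.

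We instead give each \emph{vertex} $v$ of the clique a label $f(v)$, the maximum of $\phi$ from $v$ onward. The color of a $(k-1)$-set then lies between the labels of its first and last vertices, so vertices with a common label form a monochromatic set. This label is the new ingredient. The upper bound argument and the coloring of $k$-sets are those of \cite{MS}, and inequality (\ref{slide}) below extends an observation made there for the least color. Labeling by a maximum and then using the pigeonhole principle is in the spirit of Seidenberg's proof \cite{Se} of the monotone subsequence theorem.

With almost no extra work, the proof gives more.

\begin{theorem}\label{refine}
In the setting of Theorem~\ref{main}, the following hold.
\begin{enumerate}
\item $r_k(P_{s_1},\ldots,P_{s_t},n)\ge r_{k-1}(\lceil n/h\rceil;q)$, where $h=1+\sum_{i=1}^t(s_i-k)$.
\item $r_k(P_{s_1},\ldots,P_{s_t},n)\ge r_{k-1}(n_1,\ldots,n_q)$ for all positive integers $n_1,\ldots,n_q$ with $\sum_{c}(n_c-1)<n$.
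\end{enumerate}
\end{theorem}

For example, if every $s_i$ equals $k+1$, then $q=2^t$ while $h=t+1$. Part 2 is nearly tight in the first nontrivial case, as our last result shows. It also improves the bound $r_3(P_4,n)\le\lceil(2+\sqrt2)^n\rceil$ of \cite[Corollary 3.2]{MS}.

\begin{theorem}\label{P4}
For $n\ge3$, with $a$ and $b$ ranging over positive integers,
$$\max_{a+b=n+1}r_2(a,b)\ \le\ r_3(P_4,n)\ \le\ \sum_{a+b=n+1}r_2(a,b)\ \le\ 2^{n-1}.$$
\end{theorem}

Section~\ref{proof} contains the whole proof of Theorem~\ref{main}. Theorems~\ref{refine} and~\ref{P4} are proved in Section~\ref{further}.

\section{Tight paths versus cliques: proof of Theorem~\ref{main}}\label{proof}

Call color $t+1$ \emph{blue}, and let $q_i=s_i-k+1$ be the number of edges of $P_{s_i}$. We color $(k-1)$-sets with the $q$ vectors in
$$C=\{0,\ldots,q_1-1\}\times\cdots\times\{0,\ldots,q_t-1\}.$$
Vectors are compared coordinatewise, and a subscript $i$ denotes the $i$th coordinate. For a $k$-set $e$, write $e^-$ for its first $k-1$ vertices and $e^+$ for its last $k-1$ vertices.

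\medskip

\noindent\textbf{Upper bound.}
Let $N=r_{k-1}(n;q)$, and let $\chi$ be a $(t+1)$-coloring of $\binom{[N]}{k}$ with no $P_{s_i}$ of color $i$ for any $i\le t$. For a $(k-1)$-set $X$, let $\phi_i(X)$ be the largest number of edges in a tight path of color $i$ whose last $k-1$ vertices form $X$, or $0$ if there is none. Then $\phi(X)\in C$. An edge $e$ of color $i$ extends every such path ending in $e^-$, so
\begin{equation}\label{up}
\chi(e)=i\le t\quad\Longrightarrow\quad \phi_i(e^-)<\phi_i(e^+).
\end{equation}
By the choice of $N$, some $n$-set is monochromatic under $\phi$, and by (\ref{up}) it is a blue clique.

\medskip

\noindent\textbf{Lower bound.}
Let $N=r_k(P_{s_1},\ldots,P_{s_t},n)$ and let $\phi:\binom{[N]}{k-1}\to C$ be arbitrary. We must find a $\phi$-monochromatic set of size at least $\lfloor n/q\rfloor$.

Give a $k$-set $e$ the least color $i$ with $\phi_i(e^-)<\phi_i(e^+)$, and make it blue if there is no such $i$. Along a $P_{s_i}$ of color $i$, the value of $\phi_i$ would increase $q_i$ times in succession, which is impossible. Hence there is a blue clique $S$ of size $n$. For $X,Y\in\binom{S}{k-1}$ we have
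\begin{equation}\label{slide}
\max X\le\min Y\quad\Longrightarrow\quad\phi(X)\ge\phi(Y).
\end{equation}
Indeed, slide a window of $k-1$ consecutive elements along $X\cup Y$, from $X$ to $Y$. Each step passes from $e^-$ to $e^+$ for some blue $e$, so no coordinate of $\phi$ increases.

Now label each $v\in S$ by the vector $f(v)\in C$ with
$$f_i(v)=\max\Big\{\phi_i(Y):\ Y\in\tbinom{S}{k-1},\ \min Y\ge v\Big\},$$
where $\max\emptyset=0$. Every $X\in\binom{S}{k-1}$ satisfies
\begin{equation}\label{sandwich}
f(\min X)\ \ge\ \phi(X)\ \ge\ f(\max X),
\end{equation}
the first inequality by the definition of $f$ and the second by (\ref{slide}). Thus the vertices with label $c$ form a clique of color $c$ under $\phi$. There are only $q$ labels, so one of these cliques has at least $n/q$ vertices. \qed

\section{Further bounds}\label{further}

\noindent\emph{Proof of Theorem~\ref{refine}.}
Take $N$, $\phi$, $S$, and $f$ as in the proof of the lower bound. By (\ref{sandwich}), $f^{-1}(c)$ is a clique of color $c$ under $\phi$ for each $c\in C$. By its definition, $f_i$ is nonincreasing along $S$, so it changes value at most $q_i-1=s_i-k$ times. Therefore $f$ takes at most $h$ values, and some $f^{-1}(c)$ has at least $\lceil n/h\rceil$ elements. This proves part 1. For part 2, index $n_1,\ldots,n_q$ by $C$. Since $|S|=n>\sum_c(n_c-1)$, we have $|f^{-1}(c)|\ge n_c$ for some $c$. \qed

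\bigskip

\noindent\emph{Proof of Theorem~\ref{P4}.}
The first inequality is part 2 of Theorem~\ref{refine} with $k=3$, $t=1$, and $s_1=4$. The third follows by summing the Erd\H os--Szekeres bound $r_2(a,b)\le\binom{a+b-2}{a-1}$ from \cite{ES35}.

For the second, let $N=r_3(P_4,n)-1$, and color $\binom{[N]}{3}$ with no red $P_4$ and no blue clique of size $n$. Let $\phi:\binom{[N]}{2}\to\{0,1\}$ be the coloring from the upper bound in Section~\ref{proof}. By (\ref{up}), a triple $x<y<z$ can be red only if $\phi(x,y)=0$ and $\phi(y,z)=1$.

Suppose that, under $\phi$, the set $A$ is a clique of color $1$, the set $B$ is a (possibly empty) clique of color $0$, and every element of $A$ precedes every element of $B$. Consider $x<y<z$ in $A\cup B$. If $y\in A$ then $\phi(x,y)=1$, and if $y\in B$ then $\phi(y,z)=0$. So $A\cup B$ is a blue clique, and
\begin{equation}\label{AB}
|A|+|B|\le n-1.
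\end{equation}

Let $g(v)$ be the size of a largest clique of color $1$ in $[v]$, so that $1\le g(v)\le n-1$ by (\ref{AB}). Suppose $g^{-1}(j)$ is nonempty, and let $u$ be its first vertex. The set $g^{-1}(j)\setminus\{u\}$ has no clique of color $1$ and size $j+1$, by the definition of $g$. It also has no clique of color $0$ and size $n-j$, by (\ref{AB}) applied with a clique $A\subseteq[u]$ of size $j$. Hence $|g^{-1}(j)|\le r_2(j+1,n-j)$. Summing over $j$ and using $r_2(1,n)=1$, we obtain
$$r_3(P_4,n)=N+1\le\sum_{j=0}^{n-1}r_2(j+1,n-j),$$
as required. \qed

\end{document}
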